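\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\oA}{\mathsf{A}}
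\newcommand{\oG}{\mathsf{G}}
\newcommand{\oK}{\mathsf{K}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\oR}{\mathsf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vega}{\operatorname{Vega}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sensitivity of causal distributionally robust optimization\\ under exact calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much model risk is left in an exotic option once the model fits a continuum of call prices.
The competing models are continuous martingales within adapted Wasserstein distance $\delta$ of a reference model, and they must reproduce its call prices exactly.
We prove that the worst-case price moves by $\Upsilon\delta+o(\delta)$, where $\Upsilon$ is the smallest sensitivity that static vanilla hedges can achieve.
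This holds for smooth non-degenerate stochastic volatility models, including rough and path-dependent ones, calibrated on a bounded window of strikes and maturities.
It also holds for Lipschitz local volatility models calibrated to all strikes and maturities, and $\Upsilon^2$ is then an explicit integrated conditional variance.
The Lipschitz condition is sharp: the formula fails for every weaker modulus of continuity.
For smooth models we further show that the distance needed to follow a small move of the call surface is comparable to a parabolic Sobolev norm of the move.
The proofs identify the tangent space to the set of calibrated models.
\medskip

\noindent{\em Keywords}: distributionally robust optimization, model risk, calibration, causal optimal transport, vega hedging, Malliavin calculus.
\end{abstract}

\section{Introduction}
A pricing model is put to use only after it has been fitted to the prices of European calls.
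The fit constrains the one-dimensional distributions of the asset and leaves its dynamics open, so that equally well fitted models can disagree widely on exotic options \citep{SST04}.
The model risk that matters is therefore the part which remains after calibration.
Robust hedging and martingale optimal transport \citep{Hob98,BHP13} bound it by letting all calibrated models compete, however implausible.
Distributionally robust optimization (DRO) retains only the models near a reference.
Its expansion in the radius condenses model risk into one number, a nonparametric Greek \citep{BDOW21,BW23}.

\citet{JO24} computed this Greek in continuous time.
They measure the distance between two martingales by the bicausal transport cost $E[[X-Y]_T]$ of \citet{BBBE20}, and expand around Brownian motion; see also \citet{BNP23}.
Their competing models are not calibrated, so their sensitivity includes risk that a vanilla hedge would remove.
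Calibration to whole marginals has been treated over two periods.
\citet{ST24} fix the first marginal, and \citet{Sau26} fixes both, for a law on the plane whose transition density is bounded above and below on its support.
In continuous time, \citet{HM17} treat the Black--Scholes model with one traded option.

In this paper we impose a continuum of strikes and maturities.
Given a reference martingale $X$, a payoff $f$ and a set $Q$ of quoted pairs (maturity, strike), we study
\begin{equation}\label{eq:intro}
V_Q(\delta)=\sup\bigl\{E[f(Y)]:\ E[[Y-X]_T]\le\delta^2,\ \ E[(Y_t-x)^+]=E[(X_t-x)^+]\text{ for }(t,x)\in Q\bigr\},
\end{equation}
where $Y$ is a continuous martingale bicausally coupled with $X$.
To first order, $E[f(Y)-f(X)]$ equals $E[N_T(Y_T-X_T)]$ for a martingale $N$, the gradient of $f$.
Without calibration the sensitivity is $\|N\|=E[N_T^2]^{1/2}$.
Let $N^{t,x}$ be the gradient of a call.
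Our main result is the first-order pricing--hedging duality
\begin{equation}\label{eq:intro-dual}
\Upsilon_Q:=\lim_{\delta\to0}\frac{V_Q(\delta)-V_Q(0)}{\delta}
=\inf\Bigl\{\Bigl\|N-\sum_{i=1}^n w_iN^{t_i,x_i}\Bigr\|:\ n\ge1,\ w_i\in\R,\ (t_i,x_i)\in Q\Bigr\}.
\end{equation}
Theorem~\ref{thm:sv} proves it when the volatility is non-degenerate and smooth in the sense of Malliavin, and $Q$ is a bounded window.
No Markov property is needed, and there is no restriction on the correlation or on the volatility of volatility.
In the same setting, Theorem~\ref{thm:recal} finds the cheapest way to follow a small move of the call surface and identifies the optimal hedge.
For a Lipschitz local volatility model driven by $W$, Theorem~\ref{thm:lv} proves \eqref{eq:intro-dual} with \emph{all} strikes and maturities quoted.
Writing $N=\int\varphi\md W$, we then obtain
\begin{equation}\label{eq:intro-lv}
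\Upsilon_Q^2=E\int_0^T\Var(\varphi_t\mid X_t)\md t,\qquad\text{whereas}\qquad \|N\|^2=E\int_0^T\varphi_t^2\md t .
\end{equation}
For a short-dated forward-start call in the Bachelier model, about $60\%$ of the sensitivity survives calibration to the entire surface.

The inequality `$\le$' in \eqref{eq:intro-dual} is elementary.
The reverse inequality asks for many \emph{exactly} calibrated models near $X$, and it can be false.
For every modulus of continuity weaker than Lipschitz, Theorem~\ref{thm:sharp} gives a uniformly elliptic local volatility with that modulus, and radii $\delta_n\to0$, along which the difference quotient tends to zero for all payoffs that have a gradient.
The infimum in \eqref{eq:intro-dual} is still given by \eqref{eq:intro-lv}.

Calibrated models are usually built from the mimicking theorem of \citet{Gyo86} and the formula of \citet{Dup94}.
This leads to a McKean--Vlasov equation with a conditional expectation in its diffusion coefficient \citep{GH12}, which has been solved under structural restrictions; see \citet{AT10,JZ20,LSZ20} and, for bounded independent factors, \citet{Mus26}.
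We do not solve this equation.
For smooth models we invert its linearization on the window and use the inverse twice, to calibrate up to an error $O(\delta^3)$.
The error is then absorbed by a Dupire diffusion which is used with probability $\delta^{5/2}$.
The idea of completing a mixture with a Dupire diffusion comes from the fake exponential Brownian motion of \citet{Hob13}.
For local volatility we obtain calibrated models from a minimax argument.

To our knowledge, \eqref{eq:intro-dual} has not been established before for a continuum of maturities, even when $X$ is a Brownian motion.
Its two-period form, and the plan of correcting a perturbation that satisfies the linearized constraints, are due to \citet{ST24} and \citet{Sau26}.
The conditional expectation of gamma given the spot was introduced as a vega hedge by \citet{Dup19}; for constant volatility it is the term removed in \eqref{eq:intro-lv}.
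Theorem~\ref{thm:recal} is related to calibration by optimal transport \citep{GLW22}.
For finitely many quotes, \citet{CCLR26} prove that the model so calibrated depends continuously on the prices in adapted Wasserstein distance.

The paper proceeds as follows.
Section~\ref{sec:pre} fixes the setting, and Section~\ref{sec:tools} collects the analytic tools, including the solution of the linearized calibration problem.
Section~\ref{sec:main} states the main results, with examples and the common scheme of proof.
Sections~\ref{sec:sv} and~\ref{sec:lv} treat stochastic and local volatility respectively.
The results of Sections~\ref{sec:pre} and~\ref{sec:tools} that are not quoted from the literature are proved in Section~\ref{sec:aux}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
Fix $T>0$, a $d$-dimensional Brownian motion $W$ and its augmented filtration $(\cF_t)$.
For a continuous square-integrable martingale $M$ starting at $0$ we put $\|M\|=E[[M]_T]^{1/2}$.
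Let $\sH$ be the Hilbert space of real square-integrable $(\cF_t)$-martingales $M=\int h\cdot\mathrm{d}W$ with this norm.
The reference model is
\[
X_t=x_0+\int_0^t\sigma_s\cdot\mathrm{d}W_s,\qquad X-x_0\in\sH,\qquad a_t=|\sigma_t|^2 .
\]
We write $D$ for the Malliavin derivative, $\|\cdot\|_{k,p}$ for the norm of $\bD^{k,p}$, and $\bD^\infty=\bigcap_{k,p}\bD^{k,p}$; see \citet{Nua06}.
The Fourier transform in space is $\hat c(\xi)=\int e^{-i\xi x}c(x)\md x$, and $\jb{\xi}=(1+\xi^2)^{1/2}$.
With $H^n$ the Sobolev spaces on $\R$ and $I$ a compact time interval, we set
\[
\sB(I)=L^2(I;H^2)\cap H^1(I;L^2),\qquad \sE(I)=\bigcap_{n}W^{1,\infty}(I;H^n).
\]
The space $\sB(I)$ embeds in $C(I;H^1)$, so its elements are bounded, continuous, and $\frac12$-H\"older in $x$.
Constants $C$ may change from line to line.

\subsection{Bicausal neighbourhoods and calibration}
\begin{defn}
A \emph{model} is a continuous square-integrable martingale $Y$ with $Y_0=x_0$, on a filtered probability space which carries a $d$-dimensional Brownian motion $W$ of its filtration.
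\end{defn}
The filtration of a model may be larger than $(\cF_t)$.
As functionals of $W$, the process $X$ and the elements of $\sH$ live on the same space as $Y$.
Recall that a coupling of two filtered processes is bicausal if the martingales of each filtration remain martingales in the joint one \citep{ABZ20,BBPSZ25}.
A bicausal coupling of $(X,(\cF_t))$ with a continuous square-integrable martingale started at $x_0$ thus yields a model, and a model with its full filtration is such a coupling.
The transport cost is $\|Y-X\|^2$.

For a model $Y$, let $(Y-X)^{\parallel}\in\sH$ have terminal value $E[Y_T-X_T\mid\cF_T]$.
Its norm is at most $\|Y-X\|$.
Since $(\cF_t)$-martingales remain martingales in the larger filtration,
\begin{equation}\label{eq:proj}
E[G\,(Y_t-X_t)]=E[G\,(Y-X)^{\parallel}_t],\qquad G\in L^2(\cF_T),\ t\le T .
\end{equation}

\begin{defn}
An \emph{objective} is a real function $F(Y)$ of the law of $(W,Y)$.
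It has \emph{gradient} $N\in\sH$ if, uniformly over models as $\|Y-X\|\to0$,
\[
F(Y)=F(X)+E[N_T(Y_T-X_T)]+o(\|Y-X\|).
\]
\end{defn}

\begin{prop}\label{prop:grad}
Let $f:C([0,T])\to\R$ be Fr\'echet differentiable at almost every path of $X$, and let
$|f(\omega)-f(\omega')|\le C(1+|\omega|_\infty+|\omega'|_\infty)|\omega-\omega'|_\infty$.
Then $F(Y)=E[f(Y)]$ has a gradient $N$, determined by $E[N_TM_T]=E[f'(X)M]$ for $M\in\sH$.
\end{prop}
This covers calls, Asian options and forward-start options whenever their kinks have probability zero.
We denote the call surface of a model, and its linearization in a direction $M\in\sH$, by
\[
u_Y(t,x)=E[(Y_t-x)^+],\qquad \dot u_M(t,x)=E[M_t\1_{\{X_t>x\}}]=E[M_TN^{t,x}_T],
\]
where $N^{t,x}\in\sH$ has terminal value $\1_{\{X_t>x\}}-P(X_t>x)$.
If $P(X_t=x)=0$, then $N^{t,x}$ is the gradient of $Y\mapsto u_Y(t,x)$.

Let $Q\subseteq(0,T]\times\R$.
A model is \emph{calibrated} if $u_Y=u_X$ on $Q$.
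Let $\sV_Q$ be the closed span of the $N^{t,x}$ with $(t,x)\in Q$ and $P(X_t=x)=0$.
We write $\sT_Q=\sV_Q^\perp$, and $\Pi_Q$ for the orthogonal projection onto $\sT_Q$.

\section{Tools from stochastic analysis}\label{sec:tools}
\subsection{Two classical results}
The first is the superposition principle; see \citet{Fig08} and \citet[Theorem~2.5]{Tre16}.
\begin{thm}\label{thm:super}
Let $(\nu_t)_{t\le T}$ be a weakly continuous family of probability measures on $\R$, with $\nu_0$ the point mass at $x_0$.
Let $A\ge0$ be Borel, with $\int_0^T\!\int A\md\nu_t\md t<\infty$ and $\partial_t\nu=\frac12\partial_x^2(A\nu)$ in the sense of distributions.
Then there is a continuous square-integrable martingale $Z$ with $Z_t\sim\nu_t$ and $\mathrm{d}[Z]_t=A(t,Z_t)\md t$.
\end{thm}

The second is Krylov's estimate, with the It\^o formula it implies \citep[Sections~2.2 and~2.10]{Kry80}.
\begin{thm}\label{thm:krylov}
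Let $\tau$ be the exit time of a continuous martingale $Y$ from a bounded open interval $U$.
Suppose that before $\tau$ the quadratic variation $[Y]$ has a density in $[\Lambda^{-1},\Lambda]$.
Then
\[
E\int_0^{\tau\wedge T}|g(t,Y_t)|\md t\le C(\Lambda,U,T)\,\|g\|_{L^2([0,T]\times U)},
\]
and It\^o's formula holds up to $\tau\wedge T$ for functions in $\sB([0,T])$.
\end{thm}
We also recall that, for Borel $A$ with values in $[\Lambda^{-1},\Lambda]$ and $\psi\in L^2([0,T]\times\R)$, the equation
\begin{equation}\label{eq:pde}
\partial_tw+\tfrac12A\,\partial_x^2w=-\psi,\qquad w(T,\cdot)=0,
\end{equation}
has a solution with $\|w\|_{\sB([0,T])}\le C(\Lambda,T)\|\psi\|_{L^2}$.
The bound follows on multiplying by $\partial_x^2w$, and existence follows by the method of continuity.

\subsection{Smooth non-degenerate martingales}
Fix $\alpha\in(0,\frac12]$.
The next condition is of the type used by \citet{ALV07}; it allows rough volatility with Hurst index $\alpha$.
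\begin{defn}
A predictable process $v$ is \emph{tame} if for all $k\ge0$ and $p\ge2$ there is $C$ such that
\[
\|v_t\|_{k,p}\le C,\qquad\|D_sv_t\|_{k,p}\le C(t-s)^{\alpha-1/2}\qquad\text{for all $t$ and almost all }s<t .
\]
\end{defn}
Sums and products of tame processes are tame.
So is $\lambda(t,v_t)$ if $\lambda(t,\cdot)$ is bounded in $C_b^\infty$, and so is any real power of $|v|$ if $|v_t|$ has bounded negative moments of all orders.
For $Y=x_0+\int v\cdot\mathrm{d}W$ we have $D_sY_t=v_s+\int_s^tD_sv_r\cdot\mathrm{d}W_r$.
Meyer's inequality gives $\|\int h\cdot\mathrm{d}W\|_{k,p}^2\le C\int\|h_r\|_{k+1,p}^2\md r$.
Hence, for tame $v$,
\begin{equation}\label{eq:tame}
\|Y_t-Y_s\|_{k,p}\le C(t-s)^{1/2},\qquad\|D_sY_t-v_s\|_{k,p}\le C(t-s)^{\alpha},
\end{equation}
and $Y$ is tame.

\begin{lem}\label{lem:fourier}
Let $v$ be tame, with $\sup_tE[|v_t|^{-p}]<\infty$ for all $p$.
Let $Y=x_0+\int v\cdot\mathrm{d}W$ and $t_*>0$.
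For each $n$ there are $k$ and $C$ such that, for $G\in\bD^\infty$ and $\zeta,\theta\in\R$,
\begin{align*}
\bigl|E[Ge^{i\zeta Y_t}]\bigr|&\le C\|G\|_{k,2}\jb{\zeta}^{-n},&&t_*\le t\le T,\\
\bigl|E[Ge^{i\zeta Y_s+i\theta(Y_t-Y_s)/\sqrt{t-s}}]\bigr|&\le C\|G\|_{k,2}\jb{\zeta}^{-n}\jb{\theta}^{-n},&&t_*\le s<t\le T .
\end{align*}
The constant depends on $v$ only through the bounds assumed.
\end{lem}

\begin{asmp}\label{asmp:smooth}
The process $\sigma$ is tame.
For all $p\ge2$, $\sup_tE[a_t^{-p}]<\infty$ and $\|\sigma_t-\sigma_s\|_{L^p}\le C_p|t-s|^\alpha$.
\end{asmp}
Under this assumption $X_t$ has a density $\varrho_t$ for $t>0$.
We write
\[
\varrho_t[G](x)=\varrho_t(x)\,E[G\mid X_t=x],\qquad m_t=\varrho_t[a_t].
\]
By Lemma~\ref{lem:fourier}, for $t\ge t_*$ each derivative of $\varrho_t[G]$ is bounded by $C\|G\|_{k,2}$ for some $k$.
By dominated convergence in the Fourier inversion formula, $t\mapsto\varrho_t$ and $t\mapsto m_t$ are continuous from $[t_*,T]$ to $C_b(\R)$.
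The conditional Cauchy--Schwarz inequality gives $\varrho_t^2\le\varrho_t[a_t\wedge1]\,\varrho_t[1+1/a_t]$.
Therefore
\begin{equation}\label{eq:lower}
m_t\ \ge\ \varrho_t[a_t\wedge1]\ \ge\ C^{-1}\varrho_t^2,\qquad t\in[t_*,T].
\end{equation}

\subsection{Linearized calibration}
\begin{asmp}\label{asmp:window}
We have $Q=\bT\times J$, where $\bT\subset(0,T]$ is nonempty and compact and $J$ is a compact interval with nonempty interior.
Moreover, $\varrho>0$ on $[\min\bT,T]\times J$.
\end{asmp}
By continuity we may fix $t_*\in(0,\min\bT)$, and a compact interval $J'$ with $J$ in its interior, so that $\varrho>0$ on $I\times J'$, where $I=[t_*,T]$.
We abbreviate $\sB=\sB(I)$ and $\sE=\sE(I)$.
The space of \emph{smooth directions} is
\[
\sS=\Bigl\{\int h\cdot\mathrm{d}W:\ h\text{ is tame and }|h|\le C|\sigma|\text{ for some constant }C\Bigr\}\subset\sH .
\]
The following theorem is the analytic core of the paper.
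Part (i) is akin to the estimates of \citet{MN00} and \citet{BR10} for smooth non-degenerate martingales.

\begin{thm}\label{thm:lin}
Let Assumptions~\ref{asmp:smooth} and~\ref{asmp:window} hold.
\begin{enumerate}[(i)]
\item The map $M\mapsto\dot u_M$ is bounded from $\sH$ to $\sB$.
\item There is a bounded linear map $\oR:\sB\to\sH$ such that $\dot u_{\oR c}=c$ on $Q$ for all $c\in\sB$, and $\oR(\sE)\subset\sS$.
\end{enumerate}
\end{thm}
The implicit function theorem cannot turn this into exact calibration.
Models with atoms lie arbitrarily close to $X$, so $M\mapsto u_{X+M}-u_X$ maps no neighbourhood of $0$ into $\sB$.

\section{Sensitivity of calibrated bicausal DRO}\label{sec:main}
Throughout this section $F$ is an objective with gradient $N$, and
\[
V_Q(\delta)=\sup\{F(Y):\ Y\text{ is a calibrated model and }\|Y-X\|\le\delta\}.
\]
We call $M\in\sH$ \emph{attainable} if there are calibrated models $Y^\delta$ with $\|Y^\delta-X-\delta M\|=o(\delta)$ as $\delta\downarrow0$.

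\subsection{Stochastic volatility results}
The results of this subsection are proved in Section~\ref{sec:sv}.
\begin{thm}\label{thm:sv}
Under Assumptions~\ref{asmp:smooth} and~\ref{asmp:window}, the attainable directions are exactly the elements of $\sT_Q$.
Moreover,
\[
V_Q(\delta)=V_Q(0)+\Upsilon_Q\,\delta+o(\delta),\qquad\text{where}\qquad
\Upsilon_Q=\|\Pi_QN\|=\inf\Bigl\|N-\sum_iw_iN^{t_i,x_i}\Bigr\|
\]
and the infimum runs over finite portfolios of calls with $(t_i,x_i)\in Q$.
\end{thm}

Suppose now that the quotes move from $u_X$ to $u_X+\delta c$.
For $c\in\sB$ put
\[
|c|_Q=\inf\{\|c'\|_{\sB}:\ c'=c\text{ on }Q\},
\]
and let $M^c$ be the element of least norm in $\{M\in\sH:\dot u_M=c\text{ on }Q\}$.
When $Q$ is a rectangle with nonempty interior, $|c|_Q$ is equivalent to the sum of the $L^2(Q)$ norms of $c$, $\partial_tc$ and $\partial_x^2c$.

\begin{thm}\label{thm:recal}
Under Assumptions~\ref{asmp:smooth} and~\ref{asmp:window}, we have $C^{-1}|c|_Q\le\|M^c\|\le C|c|_Q$ for all $c\in\sB$.
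For $c\in\sE$,
\[
\inf\{\|Y-X\|:\ Y\text{ is a model and }u_Y=u_X+\delta c\text{ on }Q\}=\delta\|M^c\|+o(\delta).
\]
If $Y^\delta$ attains this infimum up to $o(\delta)$, then
\[
F(Y^\delta)=F(X)+\delta\Vega(c)+o(\delta),\qquad\text{where}\qquad\Vega(c)=E[N_TM^c_T].
\]
\end{thm}

\begin{rmk}
The functional $\Vega$ is the optimal static hedge.
Indeed, call a linear functional $\ell$ on $\sB$ a generalized portfolio if it is continuous for $|\cdot|_Q$; a single call is a point evaluation.
The functional $M\mapsto\ell(\dot u_M)$ is represented by some $N^\ell\in\sV_Q$, and $\ell\mapsto N^\ell$ is injective by Theorem~\ref{thm:lin}(ii).
For $c=\dot u_M$ we have $M^c=M-\Pi_QM$, and so $N^{\Vega}=N-\Pi_QN$.
Hence $\Vega$ is the unique minimizer of $\|N-N^\ell\|$.
\end{rmk}

\begin{exam}
Let $G_t=\int_0^t(t-s)^{\alpha-1/2}\md W^1_s$ and $B=\rho W^1+\sqrt{1-\rho^2}\,W^2$, with $\rho\in[-1,1]$.
Assumption~\ref{asmp:smooth} holds for $\mathrm{d}X_t=e^{G_t}\md B_t$.
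It also holds for
\[
\mathrm{d}X_t=X_t\,\ell(t,\log X_t)\,\Phi(G_t)\md B_t,\qquad x_0>0,
\]
if $\ell,\Phi\in C_b^\infty$, $\inf\ell>0$ and $\Phi(y)\ge e^{-C(1+|y|)}$.
This is a rough Bergomi type model with a leverage function and a smooth cap on the volatility.
The bounds follow from Gronwall's lemma, applied to the linear equations for the Malliavin derivatives of $\log X$.
One may likewise replace $G$ by a vector of Ornstein--Uhlenbeck factors, or of exponentially weighted averages of past returns and squared returns.
\end{exam}

\subsection{Local volatility results}
We now take $d=1$ and $Q=(0,T]\times\R$.
A model is then calibrated if and only if $Y_t\sim X_t$ for all $t$.
The proofs are in Section~\ref{sec:lv}.

\begin{asmp}\label{asmp:lv}
We have $\sigma_t=\sigma(t,X_t)$, where $\sigma:[0,T]\times\R\to[0,\infty)$ is Borel and Lipschitz in $x$ uniformly in $t$, and $\sigma(\cdot,x_0)$ is bounded.
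There is an open interval $U\ni x_0$ such that $\sigma(t,x)=0$ for $x\notin U$, and $\sigma$ is bounded away from zero on compact subsets of $[0,T]\times U$.
\end{asmp}
The Bachelier model has $U=\R$, and the Black--Scholes model has $U=(0,\infty)$.

\begin{thm}\label{thm:lv}
Under Assumption~\ref{asmp:lv}, a direction $M\in\sH$ is attainable if and only if $E[M_t\mid X_t]=0$ for all $t$.
With $N=\int\varphi\md W$, we have
\[
V_Q(\delta)=V_Q(0)+\Upsilon_Q\,\delta+o(\delta),\qquad\text{where}\qquad
\Upsilon_Q^2=\|\Pi_QN\|^2=E\int_0^T\Var(\varphi_t\mid X_t)\md t .
\]
\end{thm}

\begin{rmk}
In the models built for this theorem, $W$ is adapted to the filtration of $Y$, and $X$ generates the filtration of $W$.
The couplings are therefore bicausal for the natural filtrations.
Thus the expansion also holds for the distance between laws on path space used by \citet{JO24}.
\end{rmk}

\begin{thm}\label{thm:sharp}
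Let $\varpi$ be continuous, concave and increasing on $[0,\infty)$, with $\varpi(0)=0$ and $\varpi(r)/r\to\infty$ as $r\downarrow0$.
There are $\sigma:\R\to[1,2]$ with $|\sigma(x)-\sigma(y)|\le\varpi(|x-y|)$, and $\delta_n\downarrow0$, such that:
\begin{enumerate}[(i)]
\item the equation $\mathrm{d}X_t=\sigma(X_t)\md W_t$ has a unique strong solution;
\item $V_Q(\delta_n)=V_Q(0)+o(\delta_n)$ for every objective that has a gradient;
\item $\|\Pi_QN\|>0$ for some smooth payoff depending on two dates.
\end{enumerate}
\end{thm}

\begin{exam}
Let $X=W$ and $f(\omega)=g(\omega_T-\omega_S)$, with $g$ Lipschitz and $0<S<T$.
Put $\tau=T-S$, and expand $g'(\sqrt\tau\,y)=\sum_nc_n\mathrm{He}_n(y)$ in orthonormal Hermite polynomials.
Then $N_T=g'(X_T-X_S)-c_0$.
So $\varphi$ vanishes before $S$, and
\[
\varphi_{S+s}=\sum_{n\ge1}c_n\sqrt{n}\,\tau^{-n/2}s^{(n-1)/2}\,\mathrm{He}_{n-1}\Bigl(\frac{X_{S+s}-X_S}{\sqrt s}\Bigr).
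\]
The correlation of $X_{S+s}-X_S$ with $X_{S+s}$ is $\sqrt{s/(S+s)}$.
Mehler's formula gives
\[
\|N\|^2=\sum_{n\ge1}c_n^2,\qquad
\Upsilon_Q^2=\sum_{n\ge2}c_n^2\int_0^1ny^{n-1}\Bigl[1-\Bigl(\frac{\tau y}{S+\tau y}\Bigr)^{n-1}\Bigr]\md y .
\]
Calibration removes the term $n=1$, which is the exposure to forward variance.
It leaves at least a fraction $S/T$ of every other term.
For the forward-start call $g(x)=x^+$ we have $\|N\|^2=1/4$ and $c_1^2=1/(2\pi)$.
Hence $\Upsilon_Q/\|N\|\to\sqrt{1-2/\pi}\approx0.60$ as $S\uparrow T$.
\end{exam}

\subsection{Extensions and limitations}
\subsubsection*{General penalties}
Let $L:[0,\infty)\to[0,\infty]$ be non-decreasing, with $L(0)=0$ and $L(r)/r^2\to\infty$ as $r\to\infty$.
Suppose that $F(Y)-F(X)\le C(\|Y-X\|+\|Y-X\|^2)$, as is the case in Proposition~\ref{prop:grad}.
The supremum of $F(Y)-\delta L(\|Y-X\|/\delta)$ over calibrated models equals $\sup_{r\ge0}\{V_Q(r\delta)-\delta L(r)\}$.
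For $\delta\le1$, only a fixed bounded range of $r$ matters.
So under Theorem~\ref{thm:sv} or~\ref{thm:lv} the penalized sensitivity is $\sup_{r\ge0}\{r\Upsilon_Q-L(r)\}=L^*(\Upsilon_Q)$.

\subsubsection*{Several assets}
Let $X^1,\dots,X^n$ be driven by the same $W$, each satisfying Assumptions~\ref{asmp:smooth} and~\ref{asmp:window} with its own window $Q_j$.
Take the cost $\sum_j\|Y^j-X^j\|^2$.
The construction of Section~\ref{sec:sv} can be run for each coordinate on a common space.
For an objective with gradient $(N^1,\dots,N^n)$ it gives the sensitivity $(\sum_j\|\Pi_{Q_j}N^j\|^2)^{1/2}$.

\subsubsection*{Cases not covered}
We do not know whether Theorem~\ref{thm:sv} holds when all strikes are quoted, since the bound on $\oR$ depends on a lower bound for $\varrho$ on the window.
Square-root models such as Heston's lie outside Assumption~\ref{asmp:smooth}.
Barrier payoffs lie outside Proposition~\ref{prop:grad}.

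\subsection{The common scheme of proof}
Both expansions reduce to a statement about directions.
\begin{lem}\label{lem:scheme}
For any $X$ and $Q$, attainable directions belong to $\sT_Q$.
If every $M\in\sT_Q$ is attainable, then $V_Q(\delta)=V_Q(0)+\|\Pi_QN\|\delta+o(\delta)$.
\end{lem}
\begin{proof}
Let $N'$ be a finite linear combination of the $N^{t,x}$ that generate $\sV_Q$.
It is the gradient of an objective which is constant on calibrated models.
Hence $E[N'_T(Y_T-X_T)]=o(\|Y-X\|)$ for calibrated $Y$, which proves the first claim.
It also gives $V_Q(\delta)-V_Q(0)\le\|N-N'\|\delta+o(\delta)$, and the infimum of $\|N-N'\|$ over $N'$ is $\|\Pi_QN\|$.

Conversely, let $M\in\sT_Q$ with $\|M\|<1$, and let $Y^\delta$ attain it.
For small $\delta$ we have $\|Y^\delta-X\|\le\delta$, and so $V_Q(\delta)\ge F(X)+\delta E[N_TM_T]+o(\delta)$.
The supremum of $E[N_TM_T]$ over these $M$ is $\|\Pi_QN\|$.
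\end{proof}

\section{Proofs of stochastic volatility results}\label{sec:sv}
Assumptions~\ref{asmp:smooth} and~\ref{asmp:window} are in force.
We first expand the call surface along smooth directions.

\begin{lem}\label{lem:taylor}
Let $M^1,M^2\in\sS$ and $\kappa(t,\cdot)=\frac12\varrho_t[(M^1_t)^2]$.
Then $\dot u_{M^1},\kappa\in\sE$.
On $I\times\R$,
\[
u_{X+\delta M^1+\delta^2M^2}=u_X+\delta\,\dot u_{M^1}+\delta^2(\dot u_{M^2}+\kappa)+\delta^3r_\delta ,
\]
where $r_\delta$ is bounded in each $W^{1,\infty}(I;H^n)$ as $\delta\to0$.
\end{lem}
\begin{proof}
Let $Y=X+\delta M^1+\delta^2M^2$, with integrand $v$.
For small $|\delta|$, the process $v$ is tame with uniform bounds, and $|v|\ge|\sigma|/2$.
So Lemma~\ref{lem:fourier} applies to $Y$ uniformly in $\delta$.
The function $q=u_Y-u_X$ is integrable in $x$, and $\partial_x^2q(t,\cdot)$ is the difference of the laws of $Y_t$ and $X_t$.
With It\^o's formula, this gives
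\[
\hat q(t,\xi)=\xi^{-2}E\bigl[e^{-i\xi X_t}-e^{-i\xi Y_t}\bigr]=\frac12\int_0^tE\bigl[|v_s|^2e^{-i\xi Y_s}-a_se^{-i\xi X_s}\bigr]\md s .
\]
Each $\delta$-derivative of $E[e^{-i\xi Y_t}]$ or $E[|v_t|^2e^{-i\xi Y_t}]$ is a finite sum of terms $\xi^jE[Ge^{-i\xi Y_t}]$, with $G$ bounded in $\bD^\infty$.
We use the first expression for $\hat q$ when $|\xi|\ge1$.
We use the second when $|\xi|\le1$, and also for $\partial_t\hat q$.
It follows that all $\delta$-derivatives of $\hat q$ and $\partial_t\hat q$ are $O(\jb{\xi}^{-n})$ for every $n$, uniformly in $t\in I$ and small $\delta$.

Now apply Taylor's formula in $\delta$.
The first two coefficients of $\hat q$ are
\[
i\xi^{-1}E[M^1_te^{-i\xi X_t}]\qquad\text{and}\qquad i\xi^{-1}E[M^2_te^{-i\xi X_t}]+\tfrac12E[(M^1_t)^2e^{-i\xi X_t}].
\]
For any $M\in\sH$ we have $\dot u_M(t,x)=E[M_t(\1_{\{X_t>x\}}-\1_{\{x_0>x\}})]$, and hence
\begin{equation}\label{eq:udot}
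\widehat{\dot u_M}(t,\xi)=i\xi^{-1}E\bigl[M_t(e^{-i\xi X_t}-e^{-i\xi x_0})\bigr]=i\xi^{-1}E\bigl[M_te^{-i\xi X_t}\bigr].
\end{equation}
This identifies the coefficients.
Taking $M^2=0$ shows that $\dot u_{M^1},\kappa\in\sE$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $c\in\sE$ and $M\in\sH$ satisfy $\dot u_M=c$ on $Q$.
Then $M$ is a limit in $\sH$ of directions $M'\in\sS$ with $\dot u_{M'}=c$ on $Q$.
\end{lem}
\begin{proof}
The space $\sS$ is dense in $\sH$.
Indeed, it contains the integrals of $|\sigma_t|G\1_{(s,T]}(t)$, where $G$ is an $\R^d$-valued $C_b^\infty$ function of finitely many values of $W$ on $[0,s]$.
If $h$ is orthogonal to all these integrands, then $|\sigma|h=0$ by the monotone class theorem.
So we may choose $M^j\in\sS$ with $M^j\to M$.

The function $q=\dot u_M-c\in\sB$ vanishes on $Q$.
We claim that it is a limit in $\sB$ of functions $q^j\in\sE$ that vanish on $Q$.
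First dilate $q$ slightly in $x$ about the midpoint of $J$, so that for $t\in\bT$ it vanishes on a fixed neighbourhood of $J$.
Then mollify in $x$ at a smaller scale.
These operations converge strongly to the identity on $L^2$ and on $H^2$.
We may thus assume that $q\in H^1(I;H^n)$ for all $n$.

Next, take a partition of $I$ with small mesh, and add to it the first and last point of $\bT$ in each closed cell that meets $\bT$.
Every resulting cell either has both endpoints in $\bT$ or has no interior point in $\bT$.
The piecewise affine interpolation of $q$ in time therefore vanishes on $Q$.
It belongs to $\sE$, and it converges to $q$ in $H^1(I;H^2)$ as the mesh tends to zero.
This proves the claim.

By Lemma~\ref{lem:taylor}, $c^j=c+q^j-\dot u_{M^j}$ belongs to $\sE$.
By Theorem~\ref{thm:lin}(i), $c^j\to0$ in $\sB$.
By Theorem~\ref{thm:lin}(ii), the directions $M^j+\oR c^j$ have the required properties.
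\end{proof}

\begin{prop}\label{prop:exact}
Let $c\in\sE$ and $M\in\sH$ satisfy $\dot u_M=c$ on $Q$.
For small $\delta>0$ there are models $Y^\delta$ such that $u_{Y^\delta}=u_X+\delta c$ on $Q$ and $\|Y^\delta-X-\delta M\|=o(\delta)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:dense} and a diagonal argument, we may assume that $M\in\sS$.
Apply Lemma~\ref{lem:taylor} with $M^1=M$ and $M^2=-\oR\kappa\in\sS$.
The model $Y'=X+\delta M+\delta^2M^2$ satisfies
\begin{equation}\label{eq:almost}
u_{Y'}=u_X+\delta c+\delta^3r_\delta\qquad\text{on }Q .
\end{equation}
Let $\vartheta$ be a smooth function with compact support in $(t_*,T]\times J'$, equal to $1$ on $Q$.
Put
\[
\eps=\delta^{5/2},\qquad q=\vartheta\cdot\bigl(\delta c-(1-\eps)\eps^{-1}\delta^3r_\delta\bigr),
\]
and extend $q$ by zero to $t<t_*$.
Then $\partial_tq$ and $\partial_x^2q$ are $O(\delta^{1/2})$ in $L^\infty$.
By \eqref{eq:lower}, both $\varrho$ and $m$ are bounded away from zero on $I\times J'$.
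So for small $\delta$ the functions
\[
\tilde\varrho=\varrho+\partial_x^2q,\qquad\tilde m=m+2\partial_tq
\]
are positive on $I\times J'$, and they equal $\varrho$ and $m$ elsewhere.
Each $\tilde\varrho_t$ is a probability density.
Since $\partial_t\varrho=\frac12\partial_x^2m$, we also have $\partial_t\tilde\varrho=\frac12\partial_x^2\tilde m$.
Theorem~\ref{thm:super} with $A=\tilde m/\tilde\varrho$, read as $0$ where $\tilde\varrho=0$, gives a continuous martingale $Z$ with $u_Z=u_X+q$ and $E[[Z]_T]\le C$.

Take $W$, $Z$ and an event of probability $\eps$ independent of one another, with the event known at time $0$.
Let $Y^\delta=Z$ on this event and $Y^\delta=Y'$ off it.
Then $Y^\delta$ is a model, and \eqref{eq:almost} gives
\[
u_{Y^\delta}=(1-\eps)u_{Y'}+\eps u_Z=u_X+\delta c\qquad\text{on }Q .
\]
Finally, $\|Y^\delta-X-\delta M\|^2\le\delta^4\|M^2\|^2+C\eps=o(\delta^2)$.
\end{proof}

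\begin{proof}[Proof of Theorem~\ref{thm:sv}]
As $X_t$ has no atoms, $\sT_Q=\{M:\dot u_M=0\text{ on }Q\}$.
Apply Proposition~\ref{prop:exact} with $c=0$, and then Lemma~\ref{lem:scheme}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recal}]
The set $\{M:\dot u_M=c\text{ on }Q\}$ equals $\oR c+\sT_Q$, so $M^c$ exists and is unique.
If $c'=c$ on $Q$, then $\|M^c\|\le\|\oR c'\|\le C\|c'\|_{\sB}$.
Also $|c|_Q\le\|\dot u_{M^c}\|_{\sB}\le C\|M^c\|$.

For $c\in\sE$, Proposition~\ref{prop:exact} bounds the infimum by $\delta\|M^c\|+o(\delta)$.
Conversely, let $u_{Y^\delta}=u_X+\delta c$ on $Q$ and $\|Y^\delta-X\|=O(\delta)$.
Let $M$ be a weak cluster point of $\delta^{-1}(Y^\delta-X)^\parallel$.
Since the calls have gradients $N^{t,x}$, \eqref{eq:proj} gives $\dot u_M=c$ on $Q$.
Hence $\liminf\delta^{-1}\|Y^\delta-X\|\ge\|M^c\|$.
If $\delta^{-1}\|Y^\delta-X\|\to\|M^c\|$, then $M^c$ is the only cluster point, and the expansion of $F(Y^\delta)$ follows.
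\end{proof}

\section{Proofs of local volatility results}\label{sec:lv}
Here $d=1$ and $Q=(0,T]\times\R$.
We write $\|\cdot\|_2$ for the norm of $L^2(\mathrm{d}t\otimes P)$.

\begin{lem}\label{lem:markov}
Let $\sigma(t,x)$ have linear growth, and let $\mathrm{d}X_t=\sigma(t,X_t)\md W_t$ have a unique strong solution from every initial condition.
Suppose that $\sigma(t,X_t)>0$ for the solution started at $x_0$.
For $M=\int h\md W\in\sH$, the following are equivalent:
\[
\text{(a) }M\in\sT_Q;\qquad\text{(b) }E[M_t\mid X_t]=0\text{ for all }t;\qquad\text{(c) }E[h_t\mid X_t]=0\text{ for a.e. }t .
\]
In particular, $\Pi_Q\int\varphi\md W=\int(\varphi_t-E[\varphi_t\mid X_t])\md W_t$.
\end{lem}
\begin{proof}
The non-atoms of $X_t$ are dense, so (a) and (b) are equivalent.
For $\phi\in C_b^2$, It\^o's formula gives
\[
E[M_t\phi(X_t)]=\int_0^tE\bigl[h_s\sigma(s,X_s)\phi'(X_s)+\tfrac12M_s\sigma(s,X_s)^2\phi''(X_s)\bigr]\md s .
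\]
Under (b), the left side and the second term on the right vanish.
This gives (c).

For the converse, let $\phi$ be bounded, and write $L_s=E[\phi(X_t)\mid\cF_s]=L_0+\int_0^s\gamma_r\md W_r$ for $s\le t$.
By the Markov property,
\[
E\Bigl[\frac1\eps\int_s^{s+\eps}\gamma_r\md r\Bigm|\cF_s\Bigr]=\frac1\eps E\bigl[L_{s+\eps}(W_{s+\eps}-W_s)\mid\cF_s\bigr]
\]
is a function of $X_s$.
The left side converges to $\gamma$ in $L^2(\mathrm{d}s\otimes P)$, so $\gamma_s=\gamma(s,X_s)$ for a Borel function $\gamma$.
Under (c) we get $E[M_t\phi(X_t)]=E\int_0^th_s\gamma(s,X_s)\md s=0$.
\end{proof}

\subsection{Lipschitz volatility}
\begin{proof}[Proof of Theorem~\ref{thm:lv}]
Assumption~\ref{asmp:lv} gives $\sigma(t,x)\le C|x-y|$ at any finite endpoint $y$ of $U$.
So $X-y$ is a multiple of a stochastic exponential, and $X$ stays in $U$.
Hence $X$ generates $(\cF_t)$, and Lemma~\ref{lem:markov} applies.
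By Lemma~\ref{lem:scheme}, it remains to show that a given $M=\int h\md W\in\sT_Q$ is attainable.

By Theorem~\ref{thm:krylov}, the derivative $\partial_x\sigma(t,X_t)$ exists $\mathrm{d}t\otimes P$-a.e.
Put $g_t=h_t-\partial_x\sigma(t,X_t)M_t$.
By (b) and (c) of Lemma~\ref{lem:markov}, $E[g_t\mid X_t]=0$ for a.e.\ $t$.
Fix $\eps>0$.

\emph{Step 1: approximation.}
Truncate $g$ and subtract the conditional mean given $X_t$.
This gives a predictable $g^1$, bounded by a constant $K>0$, with $E[g^1_t\mid X_t]=0$ and $\|g^1-g\|_2\le\eps$.
We can approximate $g^1$ arbitrarily well in $L^2$ by $b(X)$, where
\[
b_t(\omega)=\sum_{j=1}^nG_j(\omega)\1_{(s_j,T]}(t),\qquad|b|\le K,
\]
and $G_j$ is a bounded Lipschitz function of finitely many values of $\omega$ on $[0,s_j]$.
Choose $b$, and then $\chi\in C_c^\infty(U;[0,1])$, so that
\begin{equation}\label{eq:b}
K\,E\int_0^T\bigl|E[b_t(X)\mid X_t]\bigr|\md t\le\eps^2,\qquad\|\chi(X)b(X)-g\|_2\le3\eps .
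\end{equation}

\emph{Step 2: a compact convex set of models.}
Let $(Y,\beta)$ be the canonical variable on the product of $C([0,T])$ with the ball of radius $K$ in $L^\infty([0,T])$, the latter carrying its weak-$*$ topology.
Put
\[
\tilde\sigma_t^2=\sigma(t,Y_t)^2+2\delta\,\sigma(t,Y_t)\chi(Y_t)\bigl(b_t(Y)-\beta_t\bigr).
\]
The natural choice would be $\beta_t=E[b_t(Y)\mid Y_t]$, an additive centring used for instance by \citet{Tis26}.
We treat $\beta$ as a control instead.
Let $\cP_\delta$ be the set of laws under which $Y$ is a square-integrable martingale in the filtration of $(Y,\int_0^\cdot\beta_s\md s)$, with $Y_0=x_0$ and $\mathrm{d}[Y]_t=\tilde\sigma_t^2\md t$.

On the support of $\chi$, the function $\sigma$ is bounded away from zero.
So for small $\delta$,
\begin{equation}\label{eq:tilde}
\tfrac12\sigma(t,Y_t)\le\tilde\sigma_t\le2\sigma(t,Y_t),\qquad
\bigl|\tilde\sigma_t-\sigma(t,Y_t)-\delta\chi(Y_t)(b_t(Y)-\beta_t)\bigr|\le C\delta^2 .
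\end{equation}
Under any law in $\cP_\delta$, the process $Y$ therefore stays in $U$, and $W=\int\tilde\sigma^{-1}\md Y$ is a Brownian motion adapted to the filtration of $Y$.
This makes $Y$ a model.
Gronwall's lemma gives $\|Y-X\|\le C\delta$, uniformly on $\cP_\delta$.

The set $\cP_\delta$ is convex.
Linear growth gives uniform moment bounds of all orders for $Y$ and its increments, so $\cP_\delta$ is tight.
It is closed, because $\int_0^t\tilde\sigma_s^2\md s$ is a continuous function of $(Y,\beta)$ with quadratic growth.

\emph{Step 3: a total variation estimate.}
We claim that, uniformly over $\cP_\delta$ and over Borel $\psi$ with $|\psi|\le1$,
\begin{equation}\label{eq:tv}
E\int_0^T\bigl(b_t(Y)\psi(t,Y_t)-b_t(X)\psi(t,X_t)\bigr)\md t\longrightarrow0\qquad\text{as }\delta\to0 .
\end{equation}
It suffices to treat one term $G\1_{(s,T]}$ of $b$.
Let $U'\ni x_0$ be an open interval with compact closure in $U$, and let $\tau_X,\tau_Y$ be the exit times from $U'$.
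Choose $A$ bounded, bounded away from zero, Lipschitz in $x$, and equal to $\sigma^2$ on $[0,T]\times U'$.
Let $w$ solve \eqref{eq:pde} with $\psi\1_{U'}$ in place of $\psi$.
Then $\|w\|_{\sB([0,T])}\le C_{U'}$.
Also $|w|\le T$, by It\^o's formula along the diffusion with coefficient $A$.

Let $Z\in\{X,Y\}$.
Before $\tau_Z$, the density of $[Z]$ differs from $A(t,Z_t)$ by at most $C\delta$.
Apply It\^o's formula to $w(t,Z_t)$ between $s$ and $\tau_Z\wedge T$ on $\{\tau_Z>s\}$, and bound the term containing $\partial_x^2w$ by Theorem~\ref{thm:krylov}.
We obtain
\[
\Bigl|E\Bigl[G(Z)\int_s^T\psi(t,Z_t)\md t\Bigr]-E[G(Z)w(s,Z_s)]\Bigr|\le C\,P(\tau_Z\le T)+C_{U'}\delta,
\]
where $C$ does not depend on $U'$.
Since $w(s,\cdot)$ is $\frac12$-H\"older,
\[
\bigl|E[G(Y)w(s,Y_s)-G(X)w(s,X_s)]\bigr|\le C_{U'}\sqrt\delta .
\]
The paths that leave $U'$ by time $T$ form a closed set.
Hence $\limsup_{\delta\to0}\sup_{\cP_\delta}P(\tau_Y\le T)\le P(\tau_X\le T)$.
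The last probability tends to zero as $U'\uparrow U$, which proves \eqref{eq:tv}.

\emph{Step 4: calibration by minimax.}
For $P\in\cP_\delta$ and bounded Lipschitz $\psi$, put
\[
\mathcal{L}(P,\psi)=E_P\int_0^T\Bigl(\beta_t^2+K\psi(t,Y_t)\bigl(b_t(Y)-\beta_t\bigr)\Bigr)\md t .
\]
This is affine in each variable and lower semicontinuous in $P$.
Given $\psi$, let $\bar\psi=(-1)\vee\psi\wedge1$.
With the feedback $\beta_t=K\bar\psi(t,Y_t)$, the coefficient $\tilde\sigma$ is a Lipschitz functional of the path.
So this feedback defines an element of $\cP_\delta$.
Since $|b|\le K$, the integrand of $\mathcal{L}$ then equals
\[
K\bar\psi\,b+K(\psi-\bar\psi)(b-K\bar\psi)\ \le\ K\bar\psi\,b .
\]
By \eqref{eq:b} and \eqref{eq:tv}, $\sup_\psi\min_P\mathcal{L}(P,\psi)\le4\eps^2$ for small $\delta$.
As $\cP_\delta$ is compact and convex, the minimax theorem of \citet{Fan53} gives $P_\delta\in\cP_\delta$ with $\sup_\psi\mathcal{L}(P_\delta,\psi)\le4\eps^2$.
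The functions $\psi$ form a vector space.
Therefore, under $P_\delta$,
\begin{equation}\label{eq:beta}
\|\beta\|_2\le2\eps,\qquad E[b_t(Y)-\beta_t\mid Y_t]=0\quad\text{for a.e. }t .
\end{equation}
Hence $E[\tilde\sigma_t^2\mid Y_t]=\sigma(t,Y_t)^2$, and the marginals of $Y$ solve $\partial_t\nu=\frac12\partial_x^2(\sigma^2\nu)$.
By Theorem~\ref{thm:super} and uniqueness in law for $X$, they are the marginals of $X$.
So $Y$ is calibrated.

\emph{Step 5: the direction.}
Under $P_\delta$, let $Z=(Y-X)/\delta$.
By \eqref{eq:tilde}, and omitting the time argument, the integrand of $Z-M$ is
\[
\frac{\sigma(X+\delta Z)-\sigma(X+\delta M)}{\delta}
+\Bigl[\frac{\sigma(X+\delta M)-\sigma(X)}{\delta}-\partial_x\sigma(X)M\Bigr]
+\bigl[\chi(Y)(b(Y)-\beta)-g\bigr]+O(\delta).
\]
The first term is at most $\mathrm{Lip}(\sigma)|Z-M|$ in absolute value.
The second tends to zero in $L^2$, by dominated convergence.
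By \eqref{eq:b} and \eqref{eq:beta}, the third has norm at most $5\eps+o(1)$.
Gronwall's lemma gives $\limsup_{\delta\to0}\|Z-M\|\le C\eps$, where $C$ depends only on $T$ and $\mathrm{Lip}(\sigma)$.
A diagonal argument in $\eps$ shows that $M$ is attainable.
\end{proof}

\subsection{Failure below Lipschitz regularity}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Replacing $\varpi(r)$ by $\varpi(r)\wedge\sqrt r$, we may assume that $\varpi(r)\le\sqrt r$.
For $n\ge1$ and $\lambda_n\ge1$, put $\eps_n=2^{-n-1}\varpi(1/\lambda_n)$.
For fixed $n$, we have $\eps_n\to0$ and $\eps_n\lambda_n\to\infty$ as $\lambda_n\to\infty$.
So we can choose increasing $\lambda_n$ inductively, with
\begin{equation}\label{eq:lac}
\eps_n\lambda_n\ge n^3\Bigl(1+\sum_{j<n}\eps_j\lambda_j\Bigr),\qquad\sum_{j>n}\eps_j\le\frac{\eps_n}{n^4}.
\end{equation}
Define
\[
a(x)=2+\sum_{n\ge1}\eps_n\cos(\lambda_nx),\qquad\sigma=\sqrt a,\qquad\delta_n=\frac1{n\lambda_n}.
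\]
Concavity and monotonicity give $\varpi(1/\lambda)\min(1,\lambda r)\le\varpi(r)$.
So $a$ and $\sigma$ have modulus $\varpi$, and $1\le\sigma\le2$.
Part (i) follows from the Yamada--Watanabe theorem.

For (ii), let $Y$ be calibrated with $\|Y-X\|\le\delta_n$, and put $\phi=\cos(\lambda_n\,\cdot)$.
Apply It\^o's formula to $-2\lambda_n^{-2}\phi$ and use the equality of marginals.
This gives
\[
E\int_0^T\phi(Y_t)\md[Y]_t=E\int_0^T\phi(X_t)a(X_t)\md t=E\int_0^T\phi(Y_t)a(Y_t)\md t .
\]
By the Kunita--Watanabe inequality, the total variation of $[Y]-[X]$ has mean $O(\delta_n)$.
Hence
\[
\Bigl|E\int_0^T\phi(Y_t)\bigl(a(Y_t)-a(X_t)\bigr)\md t\Bigr|\le C\delta_n .
\]
Insert the series for $a$.
The terms $j<n$ contribute at most $T\delta_n\sum_{j<n}\eps_j\lambda_j$ in absolute value, and the terms $j>n$ at most $2T\sum_{j>n}\eps_j$.
Since $\phi(Y_t)$ and $\phi(X_t)$ have the same law, the term $j=n$ equals $\frac12\eps_n\|\phi(Y)-\phi(X)\|_2^2$.
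So \eqref{eq:lac} yields $\|\phi(Y)-\phi(X)\|_2\le Cn^{-2}$.

Let $Z=(Y-X)/\delta_n$, so that $\|Z\|\le1$ and $\lambda_n(Y-X)=Z/n$.
By Taylor's formula,
\[
\bigl|\phi(Y_t)-\phi(X_t)+n^{-1}\sin(\lambda_nX_t)Z_t\bigr|\le n^{-2}Z_t^2 .
\]
Therefore $E\int_0^T|\sin(\lambda_nX_t)Z_t|\md t\le C/n$.
For $\eta\in(0,1)$, it follows that
\[
E\int_0^T|Z_t|\md t\le\frac{C}{n\eta}+C\Bigl(\int_0^TP\bigl(|\sin(\lambda_nX_t)|\le\eta\bigr)\md t\Bigr)^{1/2}.
\]
The mean occupation measure of $X$ has an integrable density.
So the last integral tends to $\frac2\pi T\arcsin\eta$ as $n\to\infty$.
Letting $\eta\to0$, we find that $E\int_0^T|Z_t|\md t\to0$, uniformly in $Y$.

If $s<T$ and $G$ is bounded and $\cF_s$-measurable, then $E[GZ_T]=(T-s)^{-1}\int_s^TE[GZ_t]\md t\to0$.
Such $G$ are dense in $L^2(\cF_T)$.
Hence $E[N_TZ_T]\to0$ for every $N\in\sH$, uniformly in $Y$.
This proves (ii).

For (iii), use Theorem~\ref{thm:krylov} to choose $s\in(0,T)$ such that $X_s$ has no atoms.
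Take $f(\omega)=\omega_s\log\cosh\omega_T$, which satisfies Proposition~\ref{prop:grad}.
By the proof of Lemma~\ref{lem:markov}, the martingale closed by $\tanh X_T$ has an integrand $\gamma(t,X_t)$.
It is not almost everywhere zero on $(s,T]$, since $X_T$ is not $\cF_s$-measurable.
For $t>s$, the gradient of $f$ has integrand $\varphi_t=X_s\gamma(t,X_t)$.

If $\Pi_QN=0$, then $X_s=\theta(t,X_t)$ on a subset of $(s,T]\times\Omega$ of positive measure, for some Borel $\theta$.
But the level set $\{\theta=x\}$ is Lebesgue-null for all but countably many $x$.
Conditionally on $X_s=x$, the process $(t,X_t)$ spends no time in a null set, by Theorem~\ref{thm:krylov}.
As $X_s$ has no atoms, this is a contradiction.
\end{proof}

\section{Auxiliary proofs}\label{sec:aux}
\begin{proof}[Proof of Proposition~\ref{prop:grad}]
The derivative $f'(X)$ is a measure on $[0,T]$ with total variation at most $C(1+|X|_\infty)$.
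Doob's inequality and the Riesz theorem give $N$.
Let $Z=Y-X$ and $\eps=\|Z\|$.
Approximating paths by step functions and using \eqref{eq:proj}, we get $E[f'(X)Z]=E[f'(X)Z^\parallel]=E[N_TZ_T]$.

Let $R(r)$ be the supremum of $|f(X+\omega)-f(X)-f'(X)\omega|/|\omega|_\infty$ over $0<|\omega|_\infty\le r$.
Then $R(r)\le C(1+|X|_\infty+r)$, and $R(r)\to0$ almost surely and in $L^2$ as $r\to0$.
The event $B=\{|Z|_\infty>\sqrt\eps\}$ has probability at most $4\eps$.
Splitting along $B$ gives
\[
E|f(Y)-f(X)-f'(X)Z|\le2\eps\|R(\sqrt\eps)\|_{L^2}+C\eps\|(1+|X|_\infty)\1_B\|_{L^2}+C\eps^2 .
\]
The right side is $o(\eps)$, uniformly over models.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
For $0\le s<t$, put $\Gamma_{s,t}=(t-s)^{-1}\int_s^t|D_rY_t|^2\md r$.
Let $\eps\in(0,1]$ and $\tau=\eps(t-s)$.
Then $\Gamma_{s,t}^{1/2}\ge\sqrt\eps\,(A-R)$, where
\[
A^2=\frac1\tau\int_{t-\tau}^t|v_r|^2\md r,\qquad R^2=\frac1\tau\int_{t-\tau}^t|D_rY_t-v_r|^2\md r .
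\]
By Jensen's inequality $E[A^{-p}]\le C_p$, and by \eqref{eq:tame} $\|R\|_{L^p}\le C_p\eps^\alpha$.
Hence
\[
P(\Gamma_{s,t}<\eps^{1+\alpha})\le P(A<2\eps^{\alpha/2})+P(R>\eps^{\alpha/2})\le C_p\eps^{p\alpha/2}.
\]
So all negative moments of $\Gamma_{s,t}$ are bounded, uniformly in $s<t$.

The Malliavin variance of $Y_t$ is $t\Gamma_{0,t}$.
The vector $(Y_s,(Y_t-Y_s)/\sqrt{t-s})$ is bounded in $\bD^\infty$ by \eqref{eq:tame}.
Since $DY_s$ vanishes on $(s,t]$, the determinant of its Malliavin matrix is at least $s\Gamma_{0,s}\Gamma_{s,t}$.
Both are thus uniformly non-degenerate for times at least $t_*$.
The integration by parts formula \citep[Proposition~2.1.4]{Nua06} bounds $|E[G\,\partial^\gamma\phi(\cdot)]|$ at either of them by $C\|G\|_{|\gamma|,2}\sup|\phi|$, for each multi-index $\gamma$.
Apply it to complex exponentials.
\end{proof}

For the last proof we write $\tau=t-s$ and introduce the kernels
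\[
\Theta_n(t,\xi;s,\eta)=\jb{\xi-\eta}^{-n}\,\frac{\jb{\xi}}{\sqrt\tau\,(1+\jb{\xi}^2\tau)}\,\1_{\{\tau>0\}} .
\]
The middle factor has integral $\pi$ over $\tau>0$.
So the integrals of $\Theta_2$ over $(s,\eta)$ and over $(t,\xi)$ are both at most $\pi^2$.
By Schur's test, a kernel bounded by $\eps\Theta_2$ defines an operator of norm $O(\eps)$ on $L^2$.
We also note that
\begin{equation}\label{eq:theta}
\jb{\xi}^2\jb{\xi-\eta}^{-n}\jb{\xi\sqrt\tau}^{-4}\le C\,\Theta_n\qquad\text{for }0<\tau\le T .
\end{equation}
Lemma~\ref{lem:fourier} applies to $e^{i\eta X_s-i\xi X_t}$, with $\zeta=\eta-\xi$ and $\theta=-\xi\sqrt\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:lin}(i)]
Let $M=\int h\cdot\mathrm{d}W$.
The function $\dot u_M$ is continuous on $I\times\R$, as $X_t$ has no atoms.
By \eqref{eq:udot}, $|\widehat{\dot u_M}|\le C\|M\|\jb{\xi}^{-1}$, which bounds its $L^2$ norm.
By \eqref{eq:udot} and It\^o's formula,
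\begin{equation}\label{eq:derivs}
\widehat{\partial_x^2\dot u_M}=-i\xi\,E[M_te^{-i\xi X_t}],\qquad
\widehat{\partial_t\dot u_M}=E[\sigma_t\cdot h_t\,e^{-i\xi X_t}]-\frac{i\xi}2E[a_tM_te^{-i\xi X_t}].
\end{equation}
The first term of the second identity is the Fourier transform of $\varrho_t[\sigma_t\cdot h_t]$.
The square of this function is at most $m_t\,\varrho_t[|h_t|^2]$, so its $L^2(I\times\R)$ norm is at most $C\|M\|$.

It remains to bound $\xi E[b_tM_te^{-i\xi X_t}]$ in $L^2(I\times\R)$, for $b=1$ and $b=a$.
Let $\psi$ be bounded with compact support.
As $M$ is a martingale,
\[
\iint\psi(t,\xi)\,\xi\,E[b_tM_te^{-i\xi X_t}]\md\xi\md t=E[M_T\Xi],\qquad
\Xi=\iint\psi(t,\xi)\,\xi\,b_te^{-i\xi X_t}\md\xi\md t .
\]
Lemma~\ref{lem:fourier}, the inequality $|\eta|\le C\jb{\xi}\jb{\xi-\eta}$ and \eqref{eq:theta} give
\[
\bigl|\xi\eta\,E[b_sb_te^{i\eta X_s-i\xi X_t}]\bigr|\le C\,\Theta_2\qquad\text{for }s<t .
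\]
Expanding $E|\Xi|^2$ and applying Schur's test, we get $E|\Xi|^2\le C\|\psi\|_{L^2}^2$.
The bound follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}(ii)]
Write $L^2=L^2(I\times\R)$.
The operator $\oP=\partial_t-\frac12\partial_x^2$ is an isomorphism from $\{c\in\sB:c(t_*,\cdot)=0\}$ onto $L^2$.
Its inverse $\oG$ is given by $\widehat{\oG\lambda}(t,\xi)=\int_{t_*}^te^{-\xi^2\tau/2}\hat\lambda(s,\xi)\md s$.
We perturb $X$ by a leverage function: for $\lambda\in L^2$, let
\[
M^\lambda=\int\1_I(t)\lambda(t,X_t)\md X_t,\qquad\text{so that}\qquad\|M^\lambda\|^2=\iint\lambda^2m\le C\|\lambda\|_{L^2}^2 .
\]
Choose a smooth $\chi:\R\to[0,1]$, equal to $0$ on $J$ and to $1$ outside $J'$.
Define
\[
\oA\lambda=\oP\bigl(\dot u_{M^\lambda}+\chi\,\oG\lambda\bigr).
\]
By part (i), $\oA$ is bounded on $L^2$.
The term with $\chi$ is invisible on the window, and it compensates for the decay of $\varrho$ outside.
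We will show that
\begin{equation}\label{eq:goal}
\oA\text{ is invertible on }L^2,\quad\text{and}\quad\oA^{-1}\text{ preserves }\bigcap_nL^\infty(I;H^n).
\end{equation}

Grant this.
Let $\vartheta(t)$ be smooth, with $\vartheta(t_*)=0$ and $\vartheta=1$ on $\bT$.
Put $\lambda=\oA^{-1}\oP(\vartheta c)$ and $\oR c=M^\lambda$.
Then $\dot u_{M^\lambda}+\chi\oG\lambda=\vartheta c$, so $\dot u_{\oR c}=c$ on $Q$.
If $c\in\sE$, then after a change on a null set of times $\lambda(t,\cdot)$ is bounded in $C_b^\infty$.
Hence $\1_I(t)\lambda(t,X_t)\sigma_t$ is tame and bounded by $C|\sigma_t|$, and $\oR c\in\sS$.
It remains to prove \eqref{eq:goal}.

\emph{Step 1: the kernel of $\oA$.}
Let $\lambda$ be smooth with compact support.
By \eqref{eq:derivs}, the Fourier transform of $\oP\dot u_{M^\lambda}-m\lambda$ is $-\frac{i\xi}2E[(a_t-1)e^{-i\xi X_t}M^\lambda_t]$.
To this we apply the duality relation
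\[
E[GM^\lambda_t]=\int_{t_*}^tE[\lambda(s,X_s)\,\sigma_s\cdot D_sG]\md s
\]
and Fourier inversion for $\lambda(s,X_s)$.
Also $\oP(\chi\oG\lambda)=\chi\lambda-\chi'\partial_x\oG\lambda-\frac12\chi''\oG\lambda$.
We find
\begin{equation}\label{eq:A}
\oA=m+\chi+\oK,\qquad
\widehat{\oK\lambda}(t,\xi)=\frac1{2\pi}\int_{t_*}^t\!\int K(t,\xi;s,\eta)\,\hat\lambda(s,\eta)\md\eta\md s,
\end{equation}
where $K=K_1+K_2+K_3$ and
\begin{align*}
K_1&=-\tfrac12\xi^2\,E\bigl[(a_t-1)\,\sigma_s\cdot D_sX_t\;e^{i\eta X_s-i\xi X_t}\bigr],\\
K_2&=-\tfrac12i\xi\,E\bigl[\sigma_s\cdot D_sa_t\;e^{i\eta X_s-i\xi X_t}\bigr],\\
K_3&=-\bigl(i\eta\,\widehat{\chi'}(\xi-\eta)+\tfrac12\widehat{\chi''}(\xi-\eta)\bigr)e^{-\eta^2\tau/2}.
\end{align*}
We bound $K_1$ and $K_2$ by Lemma~\ref{lem:fourier}, using \eqref{eq:tame}, \eqref{eq:theta} and the tameness of $a$.
For $K_3$ we use $\jb{\eta}e^{-\eta^2\tau/2}\le C\jb{\xi-\eta}^3\jb{\xi}(1+\jb{\xi}^2\tau)^{-1}$ and $\alpha\le\frac12$.
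For every $n$, this gives
\begin{equation}\label{eq:Kbounds}
|K_1|\le C\,\Theta_n,\qquad|K_2|+|K_3|\le C\tau^\alpha\Theta_n,\qquad|K|\le C\tau^{\alpha-1/2}\jb{\xi}^2\jb{\xi-\eta}^{-n}.
\end{equation}
In particular, \eqref{eq:A} extends to all $\lambda\in L^2$.

\emph{Step 2: the operator with frozen volatility.}
For $r\in I$, let $\oA^r=m_r+\chi+\oK^r$ act on functions on $[r,\infty)\times\R$.
Here $\oK^r$ is defined as in \eqref{eq:A}, with the time integral starting at $r$ and with kernel
\[
K^r=-\tfrac12\xi^2\,E\bigl[a_r(a_r-1)\,e^{-a_r\xi^2\tau/2}\,e^{i(\eta-\xi)X_r}\bigr].
\]
The negative moments of $a_r$ give $\|a_r(a_r-1)e^{-a_r\theta^2/2}\|_{k,2}\le C\jb{\theta}^{-n}$.
Hence
\begin{equation}\label{eq:Kr}
|K^r|\le C\xi^2\jb{\xi-\eta}^{-n}\jb{\xi\sqrt\tau}^{-n}\qquad\text{for all }\tau>0 .
\end{equation}
So $\oA^r$ is bounded on $L^2([r,\infty)\times\R)$, and it is a convolution in time.
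The Laplace transform turns it into a holomorphic family $\oA^r(z)$, $\Re z>0$, of operators on $L^2(\R)$.
For $a>0$ we have
\[
1-(a-1)\int_0^\infty\frac{\xi^2}2e^{-z\tau-a\xi^2\tau/2}\md\tau=\frac{2z+\xi^2}{2z+a\xi^2}=:g_z(a,\xi).
\]
Therefore
\[
\widehat{\oA^r(z)v}(\xi)=\int e^{-i\xi y}\,\mathsf{s}(y,\xi)\,v(y)\md y,\qquad
\mathsf{s}(y,\xi)=\chi(y)+\varrho_r\bigl[a_r\,g_z(a_r,\xi)\bigr](y).
\]
The symbol $\mathsf{s}$ is elliptic, whatever the conditional law of $a_r$.
Indeed, for $z=z_1+iz_2$,
\[
\Re g_z(a,\xi)=\frac{(2z_1+\xi^2)(2z_1+a\xi^2)+4z_2^2}{(2z_1+a\xi^2)^2+4z_2^2}\ \ge\ 1\wedge\frac1a .
\]
By \eqref{eq:lower}, $\Re\mathsf{s}\ge\chi+C^{-1}\varrho_r^2$.
This is bounded away from zero, uniformly in $r\in I$ and $y\in\R$.

Moreover, $|2z+a\xi^2|\ge\frac12(a\wedge1)(|z|+\xi^2)$.
So $|\partial_a^j\partial_\xi^lg_z|$ is at most $C|z|^{-l/2}$ times a power of $a+1/a$.
Thus $\|a_r\partial_\xi^lg_z(a_r,\xi)\|_{k,2}\le C|z|^{-l/2}$, and Lemma~\ref{lem:fourier} gives
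\[
|\partial_y^j\partial_\xi^l\mathsf{s}|\le C_{j,l}\,\hbar^l,\qquad\hbar=|z|^{-1/2}.
\]
We now use a standard fact of semiclassical analysis \citep[Chapter~4]{Zwo12}.
For a symbol with these bounds and with $\inf|\mathsf{s}|>0$, the operator with symbol $1/\mathsf{s}$ is bounded on $L^2(\R)$ and is a two-sided inverse up to an error of norm $O(\hbar)$.
The constants depend only on the $C_{j,l}$ and on $\inf|\mathsf{s}|$.

Hence there is $z_0$ such that $\oA^r(z)^{-1}$ exists and is bounded and holomorphic on $\{\Re z>z_0\}$, uniformly in $r$.
By the Paley--Wiener theorem, $\oA^r$ has a bounded inverse on $e^{z_0(t-r)}L^2([r,\infty)\times\R)$, and this inverse is non-anticipative in time.
So $\oA^r$ is invertible on $L^2([r,r+\ell]\times\R)$.
The norm of the inverse is bounded uniformly in $r\in I$ and $\ell\le1$.

\emph{Step 3: invertibility of $\oA$.}
Let $r\le s<t\le r+\ell\le T$, with $\ell\le1$.
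In the expectation defining $K_1$, write the phase as $\zeta X_s+\theta(X_t-X_s)/\sqrt\tau$.
Then make the replacements
\[
(a_t-1)\,\sigma_s\cdot D_sX_t\ \to\ a_r(a_r-1),\qquad X_s\ \to\ X_r,\qquad\frac{X_t-X_s}{\sqrt\tau}\ \to\ \frac{\sigma_r\cdot(W_t-W_s)}{\sqrt\tau}.
\]
By Assumption~\ref{asmp:smooth} and \eqref{eq:tame}, each replacement is an error $O(\ell^\alpha)$ in $L^2$.
Conditioning on $\cF_r$ turns the result into the expectation defining $K^r$.
So the two expectations differ by at most $C\ell^\alpha\jb{\zeta}\jb{\theta}$.
By Lemma~\ref{lem:fourier} and \eqref{eq:Kr}, each of them is also at most $C\jb{\zeta}^{-9}\jb{\theta}^{-9}$.
Taking the geometric mean and using \eqref{eq:theta} and \eqref{eq:Kbounds}, we get
\[
|K-K^r|\le C\ell^{\alpha/2}\,\Theta_2 .
\]
Recall also that $t\mapsto m_t$ is uniformly continuous from $I$ to $C_b(\R)$.
Consequently the restriction of $\oA$ to $L^2([r,r+\ell]\times\R)$ differs from $\oA^r$ by $o(1)$ in norm as $\ell\to0$, uniformly in $r$.
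By Step~2, it is invertible for small $\ell$.

Divide $I$ into finitely many intervals of such a length.
By \eqref{eq:A}, $\oA$ is block triangular, and its diagonal blocks are invertible.
So $\oA$ is invertible on $L^2$.

\emph{Step 4: regularity.}
Fix $n\ge1$ and $\eps\in(0,1]$.
Let $\mathsf{J}$ be the Fourier multiplier $w(\xi)=\jb{\eps\xi}^n$.
Conjugation by $\mathsf{J}$ multiplies Fourier kernels by $w(\xi)/w(\eta)$, and
\[
\Bigl|\frac{w(\xi)}{w(\eta)}-1\Bigr|\le C_n\,\eps\,\jb{\xi-\eta}^{n+1}.
\]
Multiplication by $m_t+\chi-1$ acts on Fourier transforms as convolution with a rapidly decreasing function, uniformly in $t$.
Together with \eqref{eq:Kbounds}, this gives $\|\mathsf{J}\oA\mathsf{J}^{-1}-\oA\|\le C_n\eps$.
For small $\eps$ the conjugated operator is therefore invertible on $L^2$.
This means that $\oA$ is invertible on $L^2(I;H^n)$.

Now suppose that $\oA\lambda\in L^\infty(I;H^n)$ for all $n$.
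Since $\oA$ is injective on $L^2$, we get $\lambda\in L^2(I;H^n)$ for all $n$.
The function $\tau^{\alpha-1/2}$ is square-integrable on $(0,T)$.
So the last bound in \eqref{eq:Kbounds} shows that $\oK$ maps $L^2(I;H^{n+2})$ to $L^\infty(I;H^n)$.
Finally, $m+\chi$ is bounded away from zero by \eqref{eq:lower}, and its $x$-derivatives are bounded.
Hence
\[
\lambda=(m+\chi)^{-1}(\oA\lambda-\oK\lambda)\in L^\infty(I;H^n)\qquad\text{for all }n .
\]
This proves \eqref{eq:goal}.
\end{proof}

\end{document}
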